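\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newcommand\RR{{\mathbb R}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\tr{\operatorname{Tr}}
\numberwithin{equation}{section}

\title{Weight matrices that differ by a point mass and share a symmetric differential operator: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dur\'an and de la Iglesia gave conditions under which a matrix differential operator stays symmetric when a point mass is added to the weight matrix. They used them to find second order operators whose weight matrices form a two dimensional cone. We derive their theorem, for any size and any order, from one identity, and show that its conditions are also necessary.

We then obtain the cones for their three $2\times2$ families from a single factorization of the operator. No moment equations or second order symmetry equations are needed, and the mass can be placed at any real point.
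\end{abstract}

\section{Introduction}

Orthogonal matrix polynomials go back to Kre\u{\i}n \cite{K}. Dur\'an \cite{D} asked which of them are eigenfunctions of a second order differential operator, and early examples appeared in \cite{DG,GPT}. The question leads to operators
\begin{equation}\label{op}
PD=\sum_{j=0}^{\ell}P^{(j)}F_j,\qquad \deg F_j\le j,
\end{equation}
with matrix polynomial coefficients, which are symmetric with respect to a weight matrix. Let $\Upsilon(D)$ be the convex cone of weight matrices for which $D$ is symmetric.

Dur\'an and de la Iglesia \cite{DI2} discovered that this cone can be two dimensional for an operator of order two. Their main result \cite[Theorem 2.2]{DI2} says that, if
\begin{equation}\label{cond}
F_j(t_0)M=0\quad(1\le j\le \ell),\qquad F_0M=MF_0^*,
\end{equation}
then $D$ is symmetric for $W$ exactly when it is symmetric for $W+\delta_{t_0}M$. Their proof relies on a characterization of symmetry by $\ell+1$ families of moment equations \cite[Proposition 4]{DI1}. To reach a two dimensional cone they take three more steps:
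\begin{enumerate}
\item they solve the symmetry equations of $W$, obtaining a five dimensional space of operators;
\item they solve (\ref{cond}) in that space;
\item they determine $\Upsilon(D)$ from the moment equations, the theory of the Sylvester equation and a lemma on Fourier transforms.
\end{enumerate}

Theorem \ref{main} below is their main result together with its converse. The idea of evaluating the contribution of the mass directly is not new. Bono Parisi, Dur\'an and Zurri\'an \cite[Section 3]{BDZ} use it for second order operators, in the setting of exceptional polynomials, and theirs is the simplest earlier proof we know. They expand both sides of the symmetry relation. We evaluate one side and observe that the result is a Hermitian form. This works in every order and also gives the converse, but for this theorem alone the gain over \cite{BDZ} is small, and we claim no new idea for it.

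The larger simplification is in steps 1--3, which Theorem \ref{cone} replaces. We take $D$ to be a product of two first order operators, adjoint to each other, which pass through scalar polynomials. Then $D$ is automatically symmetric, (\ref{cond}) becomes the vanishing of one $2\times2$ determinant, and the moments are determined by an argument with rank one matrices. Factorizations into an operator and its adjoint are a known tool, used for Darboux transformations of weight matrices by Casper \cite{C}, Casper and Yakimov \cite{CY}, and Bono Parisi and Pacharoni \cite{BP}. We have not found them applied to point masses or to $\Upsilon(D)$. No result of these papers, or of \cite{DI1,DI2,BDZ}, is used in our proofs.

The simplest example shows the mechanism. For real $a\ne0$ let
\begin{equation}\label{Wa}
W_a(t)=e^{-t^2}\begin{pmatrix}1+a^2t^2&at\\at&1\end{pmatrix},\qquad t\in\RR,
\end{equation}
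and define
$$
PD=af'\,(-1,\,1+at)+2f\,(-1,\,1),\qquad
f=P\begin{pmatrix}-2-a^2\\2\end{pmatrix}-aP'\begin{pmatrix}at-1\\1\end{pmatrix}.
$$
One integration by parts shows that $D$ is symmetric for $W_a$. At $t=0$ each row of $PD$ is a multiple of $(-1,1)$, so the mass $\delta_0\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ adds nothing to either side of the symmetry relation. The operator displayed in the Introduction of \cite{DI2} is $(1+4/a^2)I-D/a^2$.

\section{The main result}

A \emph{weight matrix} $W$ is an $N\times N$ positive semidefinite matrix of measures on $\RR$, with finite moments, such that $\int P\,dW\,P^*$ is nonsingular for every matrix polynomial $P$ with nonsingular leading coefficient. For any Hermitian matrix of measures $V$ with finite moments we write
$$
\mu_n(V)=\int t^n\,dV,\qquad \langle P,Q\rangle_V=\int P\,dV\,Q^* .
$$
The operator $D$ is \emph{symmetric} for $V$ if $\langle PD,Q\rangle_V=\langle P,QD\rangle_V$ for all matrix polynomials $P,Q$. In other words, the form $\langle PD,Q\rangle_V$ is \emph{Hermitian}: exchanging $P$ and $Q$ turns it into its conjugate transpose.

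\begin{teor}\label{main}
Let $D$ be as in (\ref{op}), let $W$ be a weight matrix, and put $\widetilde W=W+\delta_{t_0}M$, where $t_0\in\RR$ and $M$ is positive semidefinite. If (\ref{cond}) holds, then $D$ is symmetric for $W$ if and only if it is symmetric for $\widetilde W$. Conversely, if $D$ is symmetric for both, then (\ref{cond}) holds.
\end{teor}

\begin{proof}
By (\ref{cond}), the matrix $F_0M$ is Hermitian and
$$
\langle PD,Q\rangle_{\widetilde W}-\langle PD,Q\rangle_W=P(t_0)\,F_0M\,Q(t_0)^* .
$$
The two forms differ by a Hermitian form, so one is Hermitian if and only if the other is.

For the converse, $D$ is symmetric for the difference $\delta_{t_0}M$. Taking $Q=I$ gives $(PD)(t_0)M=P(t_0)MF_0^*$, and for $P=(t-t_0)^jI$, $0\le j\le\ell$, this is (\ref{cond}).
\end{proof}

This completes the proof of \cite[Theorem 2.2]{DI2}. We now construct operators to which it applies and find their cones.

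Let $N=2$, and let $W=W(t)\,dt$ have a smooth, real, positive definite density on an open interval $J$, with $\int_Je^{\epsilon|t|}\tr W\,dt<\infty$ for some $\epsilon>0$. Let $w$ be a smooth positive function on $J$ with finite moments. Suppose that $x,u$ are real row vector polynomials of degree at most one, and $y,v$ are constant real row vectors, such that
\begin{equation}\label{pearson}
xW=wu,\qquad yW-(wu)'=wv,
\end{equation}
and $t^nwu\to0$ at both ends of $J$ for every $n\ge0$. Define
\begin{equation}\label{fact}
P\A=Pv^*-P'u^*,\qquad f\B=f'x+fy,\qquad PD=(P\A)\B ,
\end{equation}
where $P$ has two columns and $f$ has one. Thus $D$ has the form (\ref{op}), with
\begin{equation}\label{coef}
F_2=-u^*x,\qquad F_1=(v-u')^*x-u^*y,\qquad F_0=v^*y .
\end{equation}

\begin{teor}\label{cone}
Assume that $\Delta(t)=\det\left(\begin{smallmatrix}x(t)\\y\end{smallmatrix}\right)$ is not identically zero and vanishes at $t_0\in\RR$. Let $m\neq0$ be a real row vector with $ym^*=0$, and put $M=m^*m$. Then $D$ has order two and
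$$
\Upsilon(D)=\{\gamma W+\zeta\delta_{t_0}M:\ \gamma>0,\ \zeta\ge0\}.
$$
\end{teor}

\begin{proof}
The polynomial $\Delta$ has degree exactly one, so $x'$ and $y$ are linearly independent. In particular $x$, $u=xW/w$ and $F_2$ are not identically zero.

\smallskip
\emph{These weights belong to $\Upsilon(D)$.} Integration by parts and (\ref{pearson}) give
\begin{equation}\label{adj}
\langle f\B,Q\rangle_W=\int_J(f'wu+fyW)Q^*\,dt=\int_Jf\,(Q\A)^*w\,dt .
\end{equation}
Hence $\langle PD,Q\rangle_W=\int_J(P\A)(Q\A)^*w\,dt$ is Hermitian. As $x(t_0)$ is a multiple of $y$, (\ref{coef}) gives $F_j(t_0)M=0$ for $j=0,1,2$. Now apply Theorem \ref{main} to $\gamma W$ and $\zeta M$.

\smallskip
\emph{Leading coefficients.} Put $y_n=y+nx'$ and $v_n=v-nu'$. By (\ref{fact}), the coefficient of $t^n$ in $(t^nI)D$ is $\Gamma_n=v_n^*y_n$. It satisfies $\Gamma_n^2=\lambda_n\Gamma_n$, where $\lambda_n=y_nv_n^*$ is real. We claim that
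\begin{equation}\label{lambda}
\lambda_n>\lambda_0>0,\qquad n\ge1 .
\end{equation}
Let $p$ be the monic orthogonal polynomial of degree $n\ge0$ for $w$. Then $(p\B)\A-\lambda_np$ has degree less than $n$, so (\ref{adj}) gives
$$
\lambda_n\int_Jp^2w\,dt=\langle p\B,p\B\rangle_W=\int_J(p')^2\,xWx^*\,dt+\lambda_0\int_Jp^2w\,dt .
$$
For the second equality, integrate the cross term $(p^2)'wuy^*$ by parts and use (\ref{pearson}). The first equality with $n=0$ shows that $\lambda_0>0$, and the second then gives (\ref{lambda}).

\smallskip
\emph{The moment of order zero.} Let $U\in\Upsilon(D)$ and $\mu=\mu_0(U)$, a positive definite matrix. Symmetry for $P=Q=I$ reads $v^*y\mu=\mu y^*v$. Multiplying on the left by $y$ shows that $y\mu$ is a positive multiple of $v$. The same holds for $W$, so $y$ annihilates $\mu_0(U)-\gamma\mu_0(W)$ for some $\gamma>0$. A Hermitian $2\times2$ matrix annihilated by $y$ equals $\zeta M$ for some real $\zeta$. Therefore $D$ is symmetric for
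$$
V=U-\gamma W-\zeta\delta_{t_0}M,\qquad\text{and}\qquad \mu_0(V)=0 .
$$

\smallskip
\emph{The other moments.} Let $n\ge1$, suppose that the moments of $V$ of order less than $n$ vanish, and now write $\mu=\mu_n(V)$. Symmetry for $P=t^nI$, $Q=I$ reads $\Gamma_n\mu=\mu\Gamma_0^*$. Hence
$$
\lambda_n\Gamma_n\mu=\Gamma_n^2\mu=\mu(\Gamma_0^*)^2=\lambda_0\Gamma_n\mu ,
$$
and (\ref{lambda}) forces $\Gamma_n\mu=\mu\Gamma_0^*=0$. Since $\mu$ is Hermitian and $v_n,v\ne0$, again by (\ref{lambda}), we get $y_n\mu=y\mu=0$. The vectors $y_n$ and $y$ are independent, so $\mu=0$. By induction all moments of $V$ vanish.

\smallskip
\emph{Conclusion.} We finish with the classical determinacy argument, a version of which is also used in \cite{DI2}. The positive measure $\tr U$ has the same moments as $\tr(\gamma W+\zeta\delta_{t_0}M)$. Expanding $\cosh\epsilon t$ in powers of $t$ therefore gives $\int\cosh(\epsilon t)\,d\tr U<\infty$. The entries of $U$ are dominated by $\tr U$, so $\int e^{zt}dV(t)$ is holomorphic for $|\Re z|<\epsilon$. Its derivatives at $0$ are the moments of $V$, so it vanishes identically. Thus $V$ has zero Fourier transform, and $V=0$. Finally, $\zeta M=U(\{t_0\})$ gives $\zeta\ge0$.
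\end{proof}

Let $(P_n)_n$ be the monic orthogonal polynomials of $W+\zeta\delta_{t_0}M$. By symmetry, $P_nD$ is orthogonal to all polynomials of degree less than $n$. Hence $P_nD=\Gamma_nP_n$, with $\Gamma_n$ independent of $\zeta$.

Different values of $\zeta$ give different families. Otherwise orthogonality to $I$ would give $P_1(t_0)M=P_2(t_0)M=0$. The recurrence $tP_1=P_2+B_1P_1+C_1$, in which $C_1$ is nonsingular, would then force $M=0$.

\section{Examples}

We apply Theorem \ref{cone} to the three $2\times2$ weight matrices of \cite[Sections 3.1--3.3]{DI2}. In each case we give a solution of (\ref{pearson}) depending on a real parameter $s$. Given any $t_0\in\RR$, we choose $s$ so that $\Delta(t_0)=0$. The operator is then (\ref{coef}).

The exponential moment and the boundary conditions are immediate in all three cases. We write $e=(1,0)$.

\subsection{The Hermite type weight}

Let $W_a=e^{-t^2}R$ be the weight (\ref{Wa}), and take $w=e^{-t^2}$ and
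\begin{align*}
x&=a(-1,\ at-s),& y&=2(s,\ 1),\\
u&=-a(1+ast,\ s),& v&=((2+a^2)s,\ 2).
\end{align*}
Multiplying out gives $xR=u$ and $yR+2tu=(2s,2)=v+u'$, which is (\ref{pearson}). Here
$$
\Delta(t)=2a(s^2-ast-1)
$$
is never the zero polynomial. It vanishes at $t_0$ for $s=\frac12\big(at_0\pm\sqrt{4+a^2t_0^2}\big)$, and we may take $m=(-1/s,1)$.

Expanding (\ref{coef}) with $s-1/s=at_0$ shows that the operator $D_{a,t_0}$ of \cite{DI2} is
$$
\frac{1}{a^2s}D-\Big(s+\frac{2}{a^2}\Big(s+\frac1s\Big)\Big)I ,
$$
which has the same cone as $D$.

\subsection{The Laguerre type weight}

Let $\alpha>-1$, $a\in\RR\setminus\{0\}$ and $b=\alpha+1$. On $(0,\infty)$ consider
$$
W=t^\alpha e^{-t}R,\qquad R=t^2e^*e+r^*r,\qquad r=(a(t-1),\ 1).
$$
Take $w=t^{\alpha+1}e^{-t}$ and
\begin{align*}
x&=\big(-(s+a),\ (1+a^2)t-a(s+a)\big),& y&=(s,\ b-a\alpha s),\\
u&=-(s+a)t\,e+(1-as)r,& v&=\big(a\alpha+(b+1+a^2)s,\ 1\big).
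\end{align*}
From $xr^*=(1-as)t$ and $yr^*=ast+b(1-as)$ we get
$$
xR=tu,\qquad yR-(b-t)u=t\,(a\alpha+bs,\ 1)=t(v+u'),
$$
which is (\ref{pearson}). Now
$$
\Delta(t)=b(s+a)(as-1)-(1+a^2)st .
$$
The equation $\Delta(t_0)=0$ is quadratic in $s$ and the product of its roots is $-1$, so both roots are real and nonzero. For each of them $\Delta$ has degree one, and we may take $m=(a\alpha-b/s,\ 1)$. The two values of $a\alpha-b/s$ are the numbers $\phi^\pm$ of \cite{DI2}.

\subsection{The Jacobi type weight}

Let $\alpha,\beta>-1$, $0<k<\beta+1$ and $\kappa=\beta+1-k$. On $(0,1)$ consider
$$
W=t^\alpha(1-t)^\beta R,\qquad R=kt^2e^*e+\kappa r^*r,\qquad r=(1,\ 1-t).
$$
Take $w=t^{\alpha+1}(1-t)^{\beta+1}$, put $c=(\beta+1)s+\kappa$ and $d=(\alpha+1)(1+s)$, and let
\begin{align*}
x&=\big(s(1-t),\ t-s(1-t)\big),& y&=(-c,\ c+d),\\
u&=kst\,e+\kappa(1+s)r,& v&=\big(k(\kappa-(\alpha+2)s),\ \kappa(k+1+s)\big).
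\end{align*}
Write $\tau=(\alpha+1)(1-t)-(\beta+1)t$. From $xr^*=(1+s)t(1-t)$ and $yr^*=d(1-t)-ct$ we get $xR=t(1-t)u$ and
$$
yR-\tau u=kt(1-t)\big(\kappa-(\alpha+1)s,\ \kappa\big)=t(1-t)(v+u'),
$$
which is (\ref{pearson}). This time
$$
\Delta(t)=(\alpha+1)s(1+s)(1-t)+ct .
$$
It equals $\kappa t$ for $s=0$ and $-kt$ for $s=-1$, while $\Delta(0)\ne0$ for every other $s$. So $\Delta$ is never the zero polynomial. Moreover, by the change of sign, every $t_0\in\RR$ is a zero of $\Delta$ for some $s\in[-1,0]$. We may take $m=(c+d,\ c)$.

For $t_0\neq1$ the equation $\Delta(t_0)=0$ has a second real root $s$, which serves equally well. For $t_0=1$ a second solution is given by the coefficients of $s$ in $x,y,u,v$, for which $\Delta=(\alpha+1)(1-t)$.

In \cite{DI2} the operator is written out only for $\alpha=\beta=0$, $k=1/2$, and the point $t_0=-(\alpha+\beta-k+2)/k$ is excluded. The formulas above cover all parameters and all $t_0$. At the excluded point the first entry of one of the two vectors $m$ vanishes, which only prevents normalizing that entry to $1$.

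\medskip
In the last two examples our statements concern the operators defined by (\ref{coef}); we do not rely on the coefficients printed in \cite{DI2}. The example of arbitrary size in \cite[Section 3.4]{DI2} is an application of Theorem \ref{main} to operators found in \cite{DI1}, and we do not rederive those operators.

\end{document}
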